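\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\subjclass[2010]{Primary: 52B20; Secondary: 52A20, 52C07, 14M25}
\keywords{Convex lattice sets, discrete tomography, Aleksandrov's projection theorem, boundary lattice points, Euler characteristic, toric varieties}

\begin{document}

\begin{abstract}
  By a theorem of Aleksandrov, origin-symmetric convex bodies are distinguished by the surface areas of their projections. Ryabogin, Yaskin and Zhang asked whether the same holds for convex lattice sets in $\Z^n$ when surface area is replaced by the number of boundary points, and proved this for $n=3$ and for zonotopes. In this note, we give an affirmative answer in all dimensions $n\ge3$. For $n \ge 4$ we show that a centrally symmetric convex lattice set is even determined, up to translation, among all convex lattice sets.
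\end{abstract}

\title{On Boundary Points of Projections of Convex Lattice Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{figure}[!ht]
  \centering
  \begin{tikzpicture}[scale=0.33]
    \draw (-2,-5) -- (4,-5) -- (4,1) -- (2,5) -- (-4,5) -- (-4,-1) -- cycle;
    \foreach \x in {-1,0,1} \foreach \y in {-1,0,1} \foreach \z in {-1,0,1}
      \draw[fill=white] ({3*(\x)-(\y)},{2*(\y)+3*(\z)}) circle (5pt);
    \foreach \x/\y in {-2/-5,1/-5,4/-5,4/-2,4/1,3/3,2/5,-1/5,-4/5,-4/2,-4/-1,-3/-3}
      \fill (\x,\y) circle (6pt);
    \begin{scope}[xshift=15cm]
      \draw (-4,-3) rectangle (4,3);
      \foreach \x in {-3,...,3} \draw[fill=white] (\x,0) circle (5pt);
      \foreach \x in {-4,...,4} \foreach \y in {-3,3} \fill (\x,\y) circle (6pt);
      \foreach \x in {-4,4} \fill (\x,0) circle (6pt);
    \end{scope}
  \end{tikzpicture}
  \caption{The projections of $\{-1,0,1\}^3$ along $(1,3,-2)$ and $(1,3,0)$, drawn up to linear maps. They have $12$ and $20$ boundary points.}
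  \label{fig:cube}
\end{figure}

\section{Introduction}
\label{sec:introduction}

A \emph{convex lattice set} is a set $K = P \cap \Z^n$, where $P \subseteq \R^n$ is an $n$-dimensional polytope with vertices in $\Z^n$. It is \emph{origin-symmetric} if $K=-K$, and \emph{centrally symmetric} if $K$ is a translate of $-K$. We write $A|S$ for the orthogonal projection of a set $A$ to a linear subspace $S$, and call $S$ \emph{rational} if it is spanned by integer vectors.

\smallskip

Aleksandrov's projection theorem \cite[Theorem~3.3.6]{Gar} says that two centrally symmetric convex bodies in $\R^n$ are translates of each other if, for some $1\le j\le n-1$, their projections to every $j$-dimensional subspace have the same volume. For $n\ge3$, it also suffices that their projections to every hyperplane have the same surface area. Both statements have a discrete counterpart.

Gardner, Gronchi and Zong \cite{GGZ} replaced the volume of a hyperplane projection by the number of points of $K|u^\perp$, and found that uniqueness can fail in the plane. After partial results, e.g.\ \cite{Zha}, the planar exceptions were recently classified by Liu and Zhang \cite{LZ}. For $n\ge3$ that problem is open, and we do not address it here.

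Ryabogin, Yaskin and Zhang \cite{RYZ} replaced surface area by the number of boundary points,
\[
  b(K,S) \coloneqq \# \big( (K|S) \cap \partial (\conv(K)|S) \big),
\]
where the boundary is taken in $S$ (see Figure~\ref{fig:cube}). They asked whether origin-symmetric convex lattice sets $K,L \subseteq \Z^n$, $n \ge 3$, must coincide if
\begin{equation}
  \label{eq:question}
  b(K,u^\perp) = b(L,u^\perp) \quad\text{for all } u \in \Z^n\setminus\{0\}.
\end{equation}
To our knowledge, their result is the best one known so far:

\begin{thm}[Ryabogin, Yaskin, Zhang]
  \label{thm:ryz}
  Let $K,L\subseteq\Z^n$, $n\ge3$, be origin-symmetric convex lattice sets satisfying \eqref{eq:question}. If $n=3$, or if $\conv(K)$ and $\conv(L)$ are zonotopes, then $K=L$.
\end{thm}

In this note, we settle their question in all dimensions. We also allow projections of lower dimension, and we can discard part of the data.

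\begin{defn}
  Let $2\le k\le n-1$. Two convex lattice sets $K,L\subseteq\Z^n$ are \emph{$k$-equivalent} if there is a finite set $U\subseteq\Z^n\setminus\{0\}$ such that $b(K,S)=b(L,S)$ for every rational $k$-dimensional subspace $S$ that lies in none of the hyperplanes $u^\perp$, $u\in U$.
\end{defn}

Thus $(n-1)$-equivalence means that the equality in \eqref{eq:question} holds for all but finitely many directions.

\begin{thm}
  \label{thm:main}
  Let $2\le k\le n-1$, and let $K,L\subseteq\Z^n$ be $k$-equivalent convex lattice sets, with $K$ centrally symmetric. If $n=3$, assume that $L$ is centrally symmetric as well. Then $L$ is a translate of $K$.
\end{thm}

In particular, \eqref{eq:question} implies $K=L$ for all origin-symmetric convex lattice sets and all $n\ge3$. We deduce Theorem~\ref{thm:main} from the following statement, in which no symmetry is assumed.

\begin{thm}
  \label{thm:volumes}
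  Let $2\le k\le n-1$, and let $K,L\subseteq\Z^n$ be $k$-equivalent convex lattice sets. Then
  \[
    \vol_j(\conv(K)|E)=\vol_j(\conv(L)|E)
  \]
  for every $2\le j\le n-1$ and every $j$-dimensional subspace $E\subseteq\R^n$.
\end{thm}

\begin{remark}
  \label{rem}
  \leavevmode
  \begin{enumerate}
  \item The range of $k$ cannot be enlarged. We have $b(K,S)=2$ for every line $S$, and $b(K,\R^n)$ is invariant under all automorphisms of $\Z^n$.
  \item That $L$ need not be symmetric for $n\ge4$ has no continuous analogue. Firey \cite{Fir} constructed non-spherical convex bodies whose $(n-2)$-dimensional projections all have the same volume. By Cauchy's formula, their hyperplane projections have the same surface areas as those of a ball.
  \item The symmetry of $K$ is needed. Let $v \neq\pm w$ be vertices of the cube $[-1,1]^n$, and let $C=\{-1,0,1\}^n$. Then $K=C\setminus\{v,w\}$ and $L=C\setminus\{v,-w\}$ are $k$-equivalent for all $k$, but $L$ is not a translate of $K$ or of $-K$. This is checked in Section~\ref{sec:examples}.
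  \item For $n=3$ the symmetry of $L$ is needed, too. In Section~\ref{sec:examples} we give a prism over a centrally symmetric hexagon and a prism over a trapezoid whose sets of lattice points are $2$-equivalent. We do not know whether there is such a pair without any exceptional directions.
  \item The proof uses three known tools. The first is the Radon transform with respect to the Euler characteristic, due to Viro \cite{Vir} and Schapira \cite{Scha}. We show that $b(K,\cdot)$ is essentially the transform of the function that counts lattice points on opposite faces. The second is the passage from lattice points on faces to volumes by Riemann--Roch on toric varieties, as in \cite{Ful,Mor}. It plays the role that Pick's theorem has in dimension three \cite{RYZ}. The exceptional directions only contribute line segments, which have no volume in dimensions $j\ge2$. The third tool is the argument of Petty \cite{Pet} and Schneider \cite{Sch67} for comparing volumes by projections, which was used for uniqueness results by Chakerian and Lutwak \cite{CL}.
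  \end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:volumes}}
\label{sec:volumes}

Let $P=\conv(K)$ and $Q=\conv(L)$. For a compact set $A\subseteq\R^n$ and $\varphi\in\R^n$, we denote by $A^\varphi$ the set of points of $A$ at which $\langle\varphi,\cdot\rangle$ is maximal. We write $\PP(S)$ for the real projective space of a vector space $S$, and define a function on $\PP(\R^n)$ by
\[
  f_K([\varphi]) \coloneqq \#K^\varphi+\#K^{-\varphi}.
\]

We may enlarge $U$ so that every difference of two distinct points of $K$, or of $L$, is parallel to an element of $U$. We may also assume that the elements of $U$ are primitive and pairwise non-parallel. Let us call a subspace \emph{good} if it lies in no $u^\perp$ with $u\in U$, and a vector \emph{good} if it spans a good line. Every subspace containing a good one is good. The projection to a good subspace is injective on $K$ and on $L$.

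\smallskip

We recall integration with respect to the Euler characteristic, see \cite{Vir,Scha} and \cite[Chapter~4]{vdD}. Let $\chi$ be the Euler characteristic of semialgebraic sets that is additive on disjoint unions. It equals $1$ on non-empty polytopes. Its value $\varepsilon_m$ on $m$-dimensional real projective space is $1$ for even $m$ and $0$ for odd $m$. For an integer combination $f=\sum_i c_i\mathbf{1}_{A_i}$ of indicator functions of semialgebraic sets, $\int f\,d\chi\coloneqq\sum_i c_i\chi(A_i)$ is well defined. Fubini's theorem holds: for a semialgebraic map $p\colon A\to B$,
\[
  \int_A f\,d\chi=\int_B\Big(\int_{p^{-1}(y)}f\,d\chi\Big)\,d\chi(y).
\]

For $x\in K$, let $N_x=\{\varphi\in\R^n : x\in K^\varphi\}$ be the normal cone of $P$ at $x$. It is generated by the outer normals of the facets containing $x$, and it is pointed because $P$ is $n$-dimensional. Hence $f_K$ is the sum, over $x\in K$, of the indicator functions of the images of $N_x\setminus\{0\}$ in $\PP(\R^n)$.

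Let $S\ne\{0\}$ be any subspace. The projection of $x$ lies on the boundary of $P|S$ if and only if $N_x\cap S\neq\{0\}$. In this case, the image of $(N_x\cap S)\setminus\{0\}$ in $\PP(S)$ is a non-empty polytope in an affine chart. Therefore,
\begin{equation}
  \label{eq:cones}
  \int_{\PP(S)}f_K\,d\chi=\#\{x\in K : N_x\cap S\neq\{0\}\},
\end{equation}
and this number equals $b(K,S)$ if $S$ is good. The same holds for $L$. Setting $f=f_K-f_L$ and $I(S)=\int_{\PP(S)}f\,d\chi$, we get
\begin{equation}
  \label{eq:shadow}
  I(S)=b(K,S)-b(L,S)\quad\text{for every good subspace } S.
\end{equation}

\smallskip

Let us prove that, for every $k\le m\le n-1$,
\begin{equation}
  \label{eq:constant}
  I \text{ is constant on the good rational subspaces of dimension } m.
\end{equation}
For $m=k$ this follows from \eqref{eq:shadow} and the hypothesis. Suppose that it holds for some $m$ with $k\le m\le n-2$.

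Consider good rational subspaces $R\subseteq T$ of dimensions $m-1$ and $m+1$. The $m$-dimensional subspaces $S$ with $R\subseteq S\subseteq T$ are good, and they form the projective line $\PP(T/R)$. If $N_x\cap R\neq\{0\}$, then $N_x\cap S\neq\{0\}$ for all of them. Otherwise, $N_x\cap S\neq\{0\}$ if and only if the line $S/R$ contains a non-zero point of the image of $N_x\cap T$ in the plane $T/R$. This image is a rational polyhedral cone. By \eqref{eq:cones}, the function $I(S)$ is thus locally constant on $\PP(T/R)$ outside finitely many rational points. As it is constant on the rational points, it is constant. Fubini's theorem for the map $\PP(T)\setminus\PP(R)\to\PP(T/R)$, together with $\varepsilon_1=0$, gives
\begin{equation}
  \label{eq:pencil}
  I(T)-I(R)=\int_{\PP(T/R)}\big(I(S)-I(R)\big)\,d\chi=0.
\end{equation}

A vector space over $\Q$ is not a finite union of proper subspaces, so every good rational subspace has a basis of good rational vectors. By exchanging one basis vector at a time, we can join any two good rational subspaces of dimension $m-1\ge1$ by a chain of such subspaces in which consecutive members span a space of dimension at most $m$. Consecutive members then lie in a common good rational subspace of dimension $m+1$. By \eqref{eq:pencil}, $I$ is constant on the good rational subspaces of dimension $m-1$. Every good rational subspace of dimension $m+1$ contains one of these, so \eqref{eq:pencil} yields \eqref{eq:constant} for $m+1$. This completes the induction.

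\smallskip

We now look at hyperplanes. Whether $N_x\cap v^\perp\neq\{0\}$ depends only on the signs of the scalar products of $v$ with the generators of $N_x$. By \eqref{eq:cones}, the function $v\mapsto I(v^\perp)$ is therefore constant on each non-zero, relatively open cell of the arrangement of linear hyperplanes parallel to the facets of $P$ and $Q$. A one-dimensional cell is a rational ray, and a cell of higher dimension contains infinitely many rational rays. Moreover, $v^\perp$ is good unless $v$ is parallel to an element of $U$. So \eqref{eq:constant} for $m=n-1$ provides integers $c$ and $e_u$ such that
\begin{equation}
  \label{eq:hyperplanes}
  I(v^\perp)=c+\sum_{u\in U}e_u\mathbf{1}_{\{[u]\}}([v])\quad\text{for all } v\in\R^n\setminus\{0\}.
\end{equation}

Let us fix $\varphi\neq0$ and integrate \eqref{eq:hyperplanes} over $[v]\in\PP(\varphi^\perp)$. On the left we apply Fubini's theorem to the set of pairs $([v],[\psi])$ with $v\perp\varphi$ and $v\perp\psi$. For given $[\psi]$, the admissible $[v]$ form a projective space of dimension $n-2$ if $[\psi]=[\varphi]$, and of dimension $n-3$ otherwise. Since $\varepsilon_{n-2}-\varepsilon_{n-3}=(-1)^n$, we obtain
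\[
  (-1)^nf([\varphi])+\varepsilon_{n-3}\,I(\R^n)=\varepsilon_{n-2}\,c+\sum_{u\in U,\ u\perp\varphi}e_u.
\]
For generic $\varphi$ the last sum is empty and $f([\varphi])=2-2=0$. Hence the two terms that do not depend on $\varphi$ are equal. With $a_u=(-1)^ne_u$, we arrive at
\begin{equation}
  \label{eq:faces}
  f_K([\varphi])-f_L([\varphi])=\sum_{u\in U,\ u\perp\varphi}a_u\quad\text{for all }\varphi\neq0.
\end{equation}

The right hand side also counts lattice points on faces. Indeed, as $u$ is primitive, the face $[0,u]^\varphi$ of the segment $[0,u]$ has two lattice points if $u\perp\varphi$, and one otherwise. Let $P_1,\dots,P_r$ be the following lattice polytopes, with coefficients $c_1,\dots,c_r$:
\begin{itemize}
\item $P$ and $-P$, each with coefficient $1$;
\item $Q$ and $-Q$, each with coefficient $-1$;
\item the segments $[0,u]$ for $u\in U$, with coefficients $-a_u$;
\item the point $\{0\}$, with coefficient $\sum_{u\in U}a_u$.
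\end{itemize}
Then \eqref{eq:faces} becomes
\begin{equation}
  \label{eq:relation}
  \sum_{i=1}^r c_i\,\#(P_i^\varphi\cap\Z^n)=0\quad\text{for all }\varphi\neq0.
\end{equation}

\smallskip

Let us deduce from \eqref{eq:relation} that, for every subspace $E$ of dimension $1\le j\le n-1$,
\begin{equation}
  \label{eq:projections}
  \sum_{i=1}^r c_i\vol_j(P_i|E)=0.
\end{equation}
By continuity, we may assume that $E$ is rational. Choose a basis $w_1,\dots,w_{n-j}\in\Z^n$ of $E^\perp$. Let $\Sigma$ be a smooth projective refinement of the inner normal fan of the Minkowski sum of all $P_i$ and all $[0,w_l]$, and let $X$ be the associated complex toric variety. Each $P_i$ defines a globally generated line bundle $\mathcal{L}_i$ on $X$, with first Chern class $D_i\in H^2(X,\Q)$. In the same way, $[0,w_l]$ defines a class $W_l$. We use three standard facts.
\begin{enumerate}
\item[(a)] For a cone $\tau\in\Sigma$, the orbit closure $X_\tau$ is a smooth projective variety of dimension $n-\dim\tau$. If $-\varphi$ lies in the relative interior of $\tau$, then the holomorphic Euler characteristic of the restriction of $\mathcal{L}_i$ to $X_\tau$ is $\#(P_i^\varphi\cap\Z^n)$ \cite[Sections~3.4, 3.5, 5.3]{Ful}.
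\item[(b)] The classes of the $m$-dimensional orbit closures span $H_{2m}(X,\Q)$ \cite[Section~5.2]{Ful}.
\item[(c)] The intersection number of $n$ of the classes $D_i$, $W_l$ is $n!$ times the mixed volume of the corresponding polytopes \cite[Section~5.4]{Ful}.
\end{enumerate}
Set $\gamma_m=\sum_i c_iD_i^m/m!\in H^{2m}(X,\Q)$. By (a), \eqref{eq:relation} and the Hirzebruch--Riemann--Roch theorem,
\begin{equation}
  \label{eq:hrr}
  \int_{X_\tau}(\gamma_0+\gamma_1+\dots+\gamma_n)\,\td(X_\tau)=0\quad\text{for every cone }\tau\neq\{0\}\text{ of }\Sigma.
\end{equation}
Let $0\le m\le n-1$, and suppose that $\gamma_0,\dots,\gamma_{m-1}$ vanish. The Todd class has constant term $1$, so \eqref{eq:hrr} for the cones of dimension $n-m\ge1$ says that $\gamma_m$ integrates to zero over every $m$-dimensional orbit closure. By (b), $\gamma_m=0$. Induction on $m$ gives $\gamma_j=0$.

By (c), the intersection number $D_i^jW_1\cdots W_{n-j}/j!$ is the coefficient of $t_1\cdots t_{n-j}$ in the polynomial $\vol_n\big(P_i+\sum_l t_l[0,w_l]\big)$. This coefficient equals $\omega\vol_j(P_i|E)$, where $\omega>0$ is the $(n-j)$-dimensional volume of the parallelepiped spanned by the $w_l$. Multiplying $\gamma_j=0$ by $W_1\cdots W_{n-j}$ therefore proves \eqref{eq:projections}.

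\smallskip

For $j\ge2$, the point and the segments contribute nothing to \eqref{eq:projections}. What remains is the equation $2\vol_j(P|E)-2\vol_j(Q|E)=0$. \hfill\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We keep the notation $P=\conv(K)$ and $Q=\conv(L)$. It is enough to show that $Q=P+t$ for some $t\in\R^n$. Comparing vertices then gives $t\in\Z^n$, and so $L=K+t$.

For $n=3$, both polytopes are centrally symmetric. By Theorem~\ref{thm:volumes}, their projections to every plane have the same area, so Aleksandrov's theorem applies.

\smallskip

Let us assume $n\ge4$. Fix a three-dimensional subspace $E$, let $A$ be the origin-symmetric translate of $P|E$, and let $B=Q|E$. We apply Theorem~\ref{thm:volumes} with $j=2$ and $j=3$. It shows that the projections of $A$ and $B$ to any plane in $E$ have the same area, and that $\vol_3(A)=\vol_3(B)$.

The first property implies that the surface area measures $\mu_A$ and $\mu_B$ on the unit sphere of $E$ have the same even part \cite[Section~3.3]{Gar}. The support function $h_A$ is even, so the mixed volume $V(B,B,A)$ satisfies
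\[
  V(B,B,A)=\tfrac13\int h_A\,d\mu_B=\tfrac13\int h_A\,d\mu_A=\vol_3(A).
\]
Minkowski's first inequality states that $V(B,B,A)^3\ge\vol_3(B)^2\vol_3(A)$, with equality for three-dimensional bodies only if they are positive homothets \cite[Section~7.2]{Sch14}. As $\vol_3(A)=\vol_3(B)$, equality holds and the ratio of the homothety is $1$.

Hence $Q|E$ is a translate of $P|E$. This means that $h_Q-h_P$ is linear on $E$. Any two vectors lie in such a subspace $E$, so $h_Q-h_P$ is linear on $\R^n$, and $Q$ is a translate of $P$. \hfill\qed

\section{The examples of Remark \ref{rem}}
\label{sec:examples}

Note that \eqref{eq:shadow} holds for any two convex lattice sets, as long as $U$ contains the directions of all their differences.

Let $C=\{-1,0,1\}^n$. Deleting vertices from $C$ leaves a convex lattice set. For a vertex $v$, put $g_v(\varphi)=\#(C\setminus\{v\})^\varphi-\#C^\varphi$. For distinct vertices $v,w$ and $\varphi\neq0$ we have
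\[
  \#(C\setminus\{v,w\})^\varphi=\#C^\varphi+g_v(\varphi)+g_w(\varphi).
\]
Indeed, if $C^\varphi$ is not a single vertex, then it contains a point that is not a vertex, and the deleted points are simply removed from it. If $C^\varphi$ is a single vertex, then the next largest value of $\langle\varphi,\cdot\rangle$ is attained only at points at distance one from it, and these are not vertices. Since $g_{-w}(\varphi)=g_w(-\varphi)$, the sets $K$ and $L$ of Remark~\ref{rem}(3) satisfy $f_K=f_L$. By \eqref{eq:shadow}, they are $k$-equivalent for all $k$. The sets $K$, $-K$ and $L$ are distinct and have the same bounding box, so no two of them are translates.

\smallskip

For Remark~\ref{rem}(4), consider the hexagon and the trapezoid
\[
  H=[0,(108,0)]+[0,(0,3)]+[0,(-78,3)],\qquad
  T=\conv\{(0,0),(217,0),(35,7),(0,7)\}.
\]
Both have area $882$ and edge directions $(1,0)$, $(0,1)$, $(-26,1)$. The total lattice lengths of the edges in these directions are $216,6,6$ for $H$, and $252,7,7$ for $T$. Let $K$ and $L$ be the sets of lattice points of $H\times[0,133]$ and $T\times[0,114]$. We have $216\cdot133=252\cdot114$ and $6\cdot133=7\cdot114$. So, for every plane, the facets parallel to it have the same total area in both prisms. By Pick's theorem, \eqref{eq:faces} holds with
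\[
  a_{(1,0,0)}=-36,\qquad a_{(0,1,0)}=-1,\qquad a_{(-26,1,0)}=-1,\qquad a_{(0,0,1)}=38,
\]
and all other $a_u$ equal to zero. If $v$ is parallel to none of these four vectors $u$, then $\PP(v^\perp)$ meets each $\PP(u^\perp)$ in one point. Hence $I(v^\perp)=-36-1-1+38=0$. By \eqref{eq:shadow}, $K$ and $L$ are $2$-equivalent, although $K$ is centrally symmetric and $L$ is not.

\end{document}
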